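\documentclass[12pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{constr}{Construction}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\cp}{\mathbb{CP}}
\newcommand{\rp}{\mathbb{RP}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\pp}{\mathsf p}
\DeclareMathOperator{\diff}{Diff}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\ord}{ord}

\title{Sharp Counts in the Homological Nielsen\\ Realization Problem for $\#_n\cp^2$}
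\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A group of isometries of $H_2(\#_n\cp^2;\Z)$ is realizable if it lifts isomorphically to a group of diffeomorphisms. Pesikoff showed that random subgroups and random odd order elements of the isometry group $O(n,\Z)$ are almost never realizable. We determine how rare realization is, with no restriction on the order. The proportion of realizable elements is asymptotic to $\sqrt e\,\log n/(4n)$. These elements form $\pp(n)^{1-(1+o(1))\log\log n/\log n}$ conjugacy classes, where $\pp$ is the partition function; the odd order version of this count proves a conjecture of Pesikoff. The realizable subgroups form $\exp(\Theta(\sqrt{n\log\log n}))$ conjugacy classes. We also determine all realizable groups of diagonal matrices. The proofs use invariant instantons, expansion in $SL_2(\Z/m\Z)$, large deviations for partitions, and a Jordan-type bound that is uniform in $n$.
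\end{abstract}

\section{Introduction}

Let $M_n=\#_n\cp^2$, and let $e_1,\dots,e_n\in H_2(M_n;\Z)$ be the classes of lines in the summands. They are orthonormal for the intersection form, whose isometry group is therefore the group of signed permutation matrices
\[O_n:=O(n,\Z)=G_n\rtimes S_n.\]
Here $G_n\cong(\Z/2\Z)^n$ consists of the diagonal matrices. A subgroup $H\le O_n$ is \emph{realizable} if the natural map $\diff^+(M_n)\to O_n$ has a section over $H$, and an element is realizable if the group it generates is. The map is onto, so realizability depends only on the conjugacy class.

The main theorem of Pesikoff \cite[Theorem 1.1]{pes} says that realization is rare. As $n\to\infty$, the realizable proportion tends to $0$ among elements of odd order, among subgroups, and among conjugacy classes of subgroups. Subgroups of $G_n$ are realizable in rank at most $2$. They are not realizable in rank above $8+\log_2n$, or in rank at least $4$ when $n$ is odd, and in a fixed rank $k\ge4$ the realizable proportion is at most $2^{-k}+o(1)$. Pesikoff also conjectured that almost no conjugacy class of odd order elements is realizable \cite[Conjecture 3.2]{pes}.

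We prove this conjecture, remove the hypothesis of odd order, and replace each part of the theorem by matching upper and lower bounds or by a classification. Write $\pp(n)$ for the number of partitions of $n$ and $\pp_{\rm odd}(n)$ for the number of partitions into odd parts. The latter is the number of conjugacy classes of odd order elements, both in $S_n$ and in $O_n$.

\begin{theorem}\label{thm:main}{\bf (Main Theorem)}
\begin{enumerate}
\item The proportion of realizable elements is
\[\frac{e\log n+O(1)}{n}\ \text{ in }S_n,\qquad \frac{\sqrt e\,\log n+O(\log\log n)}{4n}\ \text{ in }O_n.\]
Among elements of odd order it is $\Theta(n^{-1/2}\log n)$ in $S_n$ and $\Theta(n^{-1/4}\log n)$ in $O_n$.
\item In each of $S_n$ and $O_n$, the number of conjugacy classes of realizable elements is
\[\pp(n)^{\,1-(1+o(1))\frac{\log\log n}{\log n}}.\]
For elements of odd order the same formula holds with $\pp_{\rm odd}(n)$ in place of $\pp(n)$.
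\item The number of conjugacy classes of realizable subgroups of $O_n$ is $\exp(\Theta(\sqrt{n\log\log n}))$. The number of realizable subgroups is $2^nn!\,\exp(O(\sqrt{n\log\log n}))$.
\item A subgroup $H\le G_n$ is realizable if and only if it has rank at most $2$, or it has rank $3$ and fixes none of the vectors $e_i$. The realizable proportion is asymptotic to $(7/8)^n$ in rank $3$ and is zero in every higher rank.
\end{enumerate}
\end{theorem}

For comparison with part 3, the bounds stated in \cite{pes} place the number of realizable subgroups between $2^{2n-1}$ and $2^{n^2/16+o(n^2)}$, and the number of their conjugacy classes between $cn^3$ and $2^{n^2/16+o(n^2)}$.

\begin{rmk}
The counts in parts 1 and 2 come from different elements. Almost every realizable element is conjugate to a permutation with exactly two nontrivial cycles. The lower bound in part 2 comes from permutations with about $n/\log n$ fixed points whose cycle lengths have no prime factor above $\sqrt n/\log n$. These are so numerous that the realizable proportion of odd order classes, although it tends to $0$, is not bounded by any negative power of $\pp_{\rm odd}(n)$.
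\end{rmk}

\begin{rmk}
We do not classify all realizable subgroups, and we do not determine a constant in the exponent of part 3. The upper bounds in part 3 depend on the classification of finite simple groups through \cite{mt}. The other parts do not.
\end{rmk}

\medskip
\noindent{\bf Outline of the Paper.} Section \ref{sec:gn} gives two constructions and our main tool for obstructing realization, a tree attached to any periodic diffeomorphism of $M_n$. It ends with the proof of part 4. Section \ref{sec:cyclic} turns the tree into arithmetic conditions on cycle types and proves parts 1 and 2. Section \ref{sec:general} lets larger groups act on the tree and proves part 3.

\medskip
\noindent{\bf Related work.} The idea of reading a tree off the equivariant version of Donaldson's moduli space \cite{don} is due to Hambleton--Lee \cite{hl} and Hambleton--Tanase \cite{ht}. The latter show that a cyclic action of odd order has the same fixed point data and homology representation as a connected sum of linear actions, and this is the input to the results on elements in \cite{pes}. For actions of prime order that reverse no $e_i$, Baraglia \cite{bar} has given a Seiberg--Witten proof which also determines the weights of equivariant line bundles. We need even orders and sign changes, so we prove the required statement from standard gauge theory in Section \ref{sec:tools}. Jordan-type bounds for a fixed $4$-manifold are studied in \cite{ms}; for counting we need constants independent of $n$. Construction \ref{con:chain} uses the hinge sums of \cite[Section 2.1]{pes}, and the realization of diagonal groups of rank at most $2$ is Pesikoff's.

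\section{Realization in $G_n\le O_n$}\label{sec:gn}

This section proves part 4 of Theorem \ref{thm:main}, in the following form.

\begin{theorem}\label{thm:diag}
A subgroup $H\le G_n$ of rank at least $3$ is realizable if and only if it has rank $3$ and fixes no $e_i$. There are $(7^n-7\cdot3^n+14)/168$ such subgroups.
\end{theorem}

\subsection{Two constructions for realization}

We write the character group $\hat A$ of a finite abelian group $A$ additively. An oriented real representation has \emph{weights} $(x,y)$ if it is $\C_x\oplus\C_y$ with the complex orientation.

\begin{constr}\label{con:linear}
This is the usual equivariant connected sum \cite{ht}. Let $A$ act on an oriented $4$-manifold, and let $p$ be a point whose stabilizer $K$ has tangent weights $(x,y)$. Let $K$ act diagonally on $\cp^2$ by the characters $0,x,-y$. The coordinate points have weights $(x,-y)$, $(x,x+y)$ and $(x+y,y)$. Using the first of them, we attach $A\times_K\cp^2$ along the orbit of $p$. This adds the permutation module $\Z[A/K]$ to $H_2$. We use it in two ways at a fixed point of $A$ with weights $(x,y)$.
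\begin{enumerate}
\item[(a)] Attaching at the fixed point adds one invariant class, and replaces the point by two fixed points with weights $(x,x+y)$ and $(x+y,y)$.
\item[(b)] Nearby points of the first axis have stabilizer $\ker x$. Attaching at such points adds any number of copies of $\Z[A/\ker x]$ and leaves the fixed point in place. The same applies to $y$.
\end{enumerate}
We always start from a linear action on $S^4\subset\C_x\oplus\C_y\oplus\R$, so the result is some $M_n$.
\end{constr}

\begin{constr}\label{con:chain}
Let $H=(\Z/2\Z)^3$, and let $\chi_1,\dots,\chi_n$ be nontrivial characters that span $\hat H$. We realize the diagonal group with these entries.

Let $H$ act on the $j$th copy of $\cp^2$ as the group generated by the coordinate sign changes and complex conjugation, with $\ker\chi_j$ acting by the sign changes. The action on $H_2$ is $\chi_j$. Each of the three involutions $h\in\ker\chi_j$ acts as $-I$ at exactly one coordinate point, and the tangent representation there is the sum of the four real characters that are nontrivial on $h$. This representation depends only on $h$ and has an orientation-reversing automorphism. So we can join the copies in a chain, provided that after reordering there are involutions
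\[h_j\in\ker\chi_j\cap\ker\chi_{j+1}\qquad\text{with}\qquad h_{j-1}\ne h_j.\]

First list the distinct values of the $\chi_j$ so that any three consecutive ones are independent. This is clear for three values. Four values can be listed as $a,b,c,a+b$ or $a,b,c,a+b+c$ for a basis $a,b,c$. For $r\ge5$ values, $GL_3(\F_2)$ is transitive on $r$-element sets of nonzero vectors, so we may use $1,\omega,\dots,\omega^{r-1}$ for a generator $\omega$ of $\F_8^\times$.

Now put equal characters in consecutive blocks, in this order. Between two blocks $h_j$ is forced, and independence says that the involutions at the two ends of an interior block differ. Inside a block we need a walk of prescribed positive length between two distinct vertices of a triangle. Such a walk always exists.
\end{constr}

\subsection{Tools for obstructing realization}\label{sec:tools}

Let a finite group $G$ act effectively on $X=M_n$ by orientation-preserving diffeomorphisms, and fix an invariant metric. The group permutes the pairs $\{\pm e_i\}$, and hence the \emph{indices} $1,\dots,n$. Let $G(i)$ be the stabilizer of the index $i$ and $G^+(i)$ the stabilizer of the vector $e_i$.

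\subsubsection{Fixed sets and line bundles}

We use Edmonds' formulas \cite[Proposition 2.4]{ed}. Suppose $\Z/p\Z$ acts on $X$ with nonempty fixed set, and $H_2(X;\Z)$ has $t$ trivial and $c$ cyclotomic summands. Then the mod $p$ Betti numbers of the fixed set satisfy $\beta_0+\beta_2=t+2$ and $\beta_1=c$.

\begin{lem}\label{lem:spheres}
Every $h\in G$ has a fixed point. If $h$ has order $k>2$, every surface in $X^h$ is a sphere.
\end{lem}

\begin{proof}
Without fixed points, the trace of $h$ on $H_2$ would be $-2$ by the Lefschetz theorem and $0$ by the $G$-signature theorem.

Let $k>2$ and let $F$ be a fixed surface. It is orientable, since $h$ orients its normal bundle. If an odd prime $p$ divides $k$, apply Edmonds' formula to the subgroup of order $p$. For this subgroup $H_2$ is a permutation module, so $c=0$ and $F$ is a sphere.

Otherwise some power $u$ of $h$ has order $4$. Put $N=\langle u^2\rangle$. Since $N$ acts freely off $X^N$, restriction gives $H^5_N(X;\Z)\cong H^5_N(X^N;\Z)$. The Borel spectral sequence identifies the left side with $H^3(N;H^2(X;\Z))$: a fixed point and its equivariant dual class show that the differentials into the bottom row and out of the top row vanish. This group has an $\F_2$-basis indexed by the $i$ with $u^2e_i=-e_i$, and $u$ fixes no such index. So it is a free $\F_2[\langle u\rangle/N]$-module. It has the direct summand $H^5_N(F;\Z)\cong H^1(F;\F_2)$, on which $u$ acts trivially. This summand must therefore vanish.
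\end{proof}

\begin{lem}\label{lem:lift}
Let $K=\langle h\rangle$ have order $k$ and act on a connected Hilbert manifold $Y$ with $H^1(Y;\Z)=0$. The action lifts to every Hermitian line bundle with invariant $c_1$. The scalars by which $h$ acts over points of $Y^K$, its \emph{weights}, are independent of the lift up to one common factor.
\end{lem}

\begin{proof}
Every map $Y\to U(1)$ has a logarithm. Choose a bundle map $\tilde h$ covering $h$, and write $\tilde h^k=e^{i\theta}$. The function $\theta\circ h-\theta$ is constant, and so zero because $h$ has finite order. Thus $e^{-i\theta/k}\tilde h$ defines a lift. Two lifts differ by a factor $e^{i\theta}$ with $\sum_{j<k}\theta\circ h^j$ constant, and then $\theta$ is constant on $Y^K$.
\end{proof}

\subsubsection{Instantons}

Let $\cB$ be the space of connections modulo gauge on the $SU(2)$-bundle of instanton number one over $X$. Let $\cB^*$ be the Hilbert manifold of irreducible connections, and $\cM\subset\cB$ the moduli space of self-dual connections. The following facts hold for every metric; see \cite{don}, \cite{fu} and \cite[Chapters 4, 5 and 8]{dk}. The constructions in them are natural, and so compatible with the action of $G$.

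\begin{enumerate}
\item[(Y1)] In $\cB^*$, the space $\cM$ is the zero set of a Fredholm section of index $5$, whose determinant line bundle is trivial.
\item[(Y2)] The sufficiently concentrated instantons form an open subset of $\cM$ with compact complement. It is cut out transversally, and center and scale identify it with $X\times(0,\lambda_0)$. We regard $X$ as one level of this collar.
\item[(Y3)] There is one reducible point $[A_i]\in\cM$ for each index $i$. The lifts of elements of $G(i)$ to the adjoint bundle that preserve $A_i$ form an extension $\tilde G(i)$ of $G(i)$ by $U(1)$. It acts on a complex Hilbert space $\mathcal H_i$, the part of the slice normal to the reducible connections. Here $U(1)$ acts by scalars, and an element acts linearly or antilinearly according as it fixes or reverses $e_i$. The irreducible part $\cU_i$ of a neighborhood of $[A_i]$ is equivariantly homotopy equivalent to $\PP(\mathcal H_i)$. The cohomology groups $H^1_i,H^2_i$ of the deformation complex are representations of the same kind, and the virtual representation
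\[V_i:=H^1_i-H^2_i\]
has complex dimension $3$. Near $[A_i]$, the space $\cM$ is the quotient by $U(1)$ of the zero set of an equivariant map $H^1_i\to H^2_i$.
\item[(Y4)] We have $H^1(\cB^*;\Z)=0$, and there is a natural homomorphism $\mu:H_2(X;\Z)\to H^2(\cB^*;\Z)$. The class $\mu_i=\mu(e_i)$ restricts to the Poincar\'e dual of $e_i$ on $X$, to a generator on $\cU_i$, and to zero on $\cU_j$ for $j\ne i$.
\end{enumerate}

We do not assume that $\cM$ can be made smooth equivariantly. Only its fixed sets will be perturbed, one subgroup at a time.

\subsubsection{The tree of a periodic diffeomorphism}

Let $K=\langle h\rangle\le G$ have order $k\ge2$. A $K$-fixed index $i$ is \emph{positive} or \emph{negative} according as $he_i=e_i$ or $he_i=-e_i$. We write $\tilde K$ for the preimage of $K$ in $\tilde G(i)$.

\begin{prop}\label{prop:tree}\hfill
\begin{enumerate}
\item For each $K$-fixed index $i$, the restriction of $V_i$ to $\tilde K$ is a genuine representation, and $K$ acts effectively on $P_i:=\PP(V_i)\cong\cp^2$. Call the components of $P_i^K$ the \emph{ends} at $i$. A negative index has one end, which is a point if $k>2$.
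\item Sort the ends and the components of $X^K$ by the component of $(\cB^*)^K$ that they determine, and call the classes \emph{regions}. Each region is either \emph{thin}, consisting of two points, or \emph{thick}, consisting of one surface $F\subset X^K$ and some two-dimensional ends. The real tangent representations of $K$ at all points of a region are isomorphic.
\item The thick region of $F$ has an end at $i\in\{1,\dots,n\}$ if and only if $F\cdot e_i$ is odd. In that case $F\cdot e_i=\pm1$ if $k$ is odd.
\item Let $\Gamma_K$ be the graph whose vertices are the regions and the $K$-fixed indices, with one edge for each end. Then $\Gamma_K$ is a tree. For positive $i$, lift $K$ to the line bundle over $X$ dual to $e_i$. Then two fixed points have the same weight if and only if $i$ does not separate their regions in $\Gamma_K$.
\end{enumerate}
\end{prop}

The definition of $\Gamma_K$ involves no choices, so the normalizer of $K$ acts on it.

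\begin{proof}
We use induction on $k$.

\emph{Step 1: a cobordism.} For a $K$-fixed index $i$, write $V_i=V_i^+-V_i^-$, where the $\tilde K$-representations $V_i^\pm$ have no common constituent. Add to the equation near $[A_i]$ a small cut-off of an equivariant linear map $H^1_i\to H^2_i$ of maximal rank. The local model becomes an equivariant map $V_i^+\to V_i^-$. If $v\in V_i^+$ spans an invariant line, then its stabilizer is a complement to $U(1)$ in $\tilde K$. This stabilizer fixes no nonzero vector of $V_i^-$, since such a vector would span a copy of $\C v$. Hence the $K$-fixed solutions near $[A_i]$ form the cone on $\PP(V_i^+)^K$, and away from the vertex they are cut out transversally in $(\cB^*)^K$.

On $(\cB^*)^K$ the equation is a Fredholm section of the fixed subbundle. Truncate the collar and the cones, and make a small generic perturbation of this section away from them. We obtain a compact manifold $Z$, with components of various dimensions, such that
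\[\partial Z=X^K\sqcup\bigsqcup_i\PP(V_i^+)^K.\]
For now, call the components of $\PP(V_i^+)^K$ ends. Let $\Gamma$ be the graph whose vertices are the $K$-fixed indices and the components of $Z$ with nonempty boundary, with an edge for each end.

\emph{Step 2: negative indices.} Let $i$ be negative, and let $\tilde h$ lift $h$. By induction (or trivially, if $k=2$), $V_i$ is genuine over $\langle h^2\rangle$. If $V_i^-\ne0$, there is thus a nonzero complex linear map $T:V_i^+\to V_i^-$ commuting with $\tilde h^2$. One of $T+\tilde hT\tilde h^{-1}$ and $\sqrt{-1}\,(T-\tilde hT\tilde h^{-1})$ is then a nonzero $\tilde K$-map, a contradiction. So $V_i^-=0$.

As the square of an antiunitary map, $\tilde h^2$ has eigenvalues
\begin{equation}\label{eq:anti}
1,\ \zeta,\ \bar\zeta.
\end{equation}
Here $\zeta$ has order $k/2$, by induction. An invariant line lies in the $1$-eigenspace. So there is one end, a point if $k>2$ and a standard $\rp^2$ if $k=2$. In particular, negative indices are leaves of $\Gamma$.

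\emph{Step 3: $\Gamma$ is a forest.} Let $i$ be positive. Lift $K$ to the line bundle $\cL_i$ over $\cB^*$ with $c_1=\mu_i$. Its weight is constant on each component of $(\cB^*)^K$. By (Y4) and Lemma \ref{lem:lift}, the weight takes one value on all ends at any $j\ne i$. It takes distinct values on the ends at $i$, because these correspond to distinct eigenvalues of a lift of $h$. So the weight is constant on each component of $\Gamma-i$, and distinct ends at $i$ lead to distinct components. No cycle of $\Gamma$ passes through $i$, and hence $\Gamma$ has no cycles.

\emph{Step 4: dimensions.} Suppose a component $R$ of $Z$ has an end $\cp^{r}$, $r\ge1$, at a positive index $i$. The class $\mu_i^r$ evaluates to $1$ mod $2$ on this end and to $0$ on all other ends of $R$, while it evaluates to $0$ mod $2$ on $\partial R$. So $\partial R$ contains a component of $X^K$, and $r=1$. The same argument applies to an end $\rp^2$, on which $\mu_i$ is nonzero mod $2$. Thus each component of $Z$ with boundary is an arc, or a $3$-manifold whose boundary contains at least one surface of $X^K$.

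\emph{Step 5: counting.} For a union $Y$ of points and surfaces, let $s(Y)$ be the number of points plus twice the number of surfaces. Put $s_i=s(\PP(V_i^+)^K)$. Suppose $\Gamma$ has $b$ components, $\nu$ index vertices and $\rho$ other vertices, and that there are $E_0$ ends of dimension $0$ and $E_2$ of dimension $2$. Then $b=\rho+\nu-E_0-E_2$ and $\sum s_i=E_0+2E_2$. By Step 4,
\begin{equation}\label{eq:count}
s(X^K)\ \ge\ 2\rho-E_0\ =\ 2b+\sum_i(s_i-2).
\end{equation}
Let there be $t$ positive and $c$ negative indices. For positive $i$ we have $s_i=\dim V_i^+\ge3$. If $k>2$, negative indices have $s_i=1$, and $s(X^K)=\chi(X^K)=2+t-c$ by Lemma \ref{lem:spheres} and the Lefschetz theorem. If $k=2$, negative indices have $s_i=2$, and $s(X^K)=2+t$ by Edmonds' formula. In both cases $b\ge1$, and \eqref{eq:count} forces equality throughout. So $\Gamma$ is connected, each $V_i^-$ vanishes, and each $3$-dimensional component with boundary contains exactly one surface of $X^K$.

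\emph{Step 6: conclusion.} Two distinct non-index vertices of the tree $\Gamma$ are separated by a positive index. By Step 3 they lie in different components of $(\cB^*)^K$. Hence the regions are exactly the boundaries of components of $Z$, and $\Gamma=\Gamma_K$. This proves (4).

The index of the linearized equation is a virtual real representation of $K$ that is locally constant on $(\cB^*)^K$. At a point of $X^K$ or $P_i^K$ it is the tangent representation plus a trivial line. This proves (2). Effectiveness of the action now spreads from $X$ along the tree to each $P_i$, which proves (1).

The first claim of (3) follows by evaluating $\mu_i$ mod $2$ on the boundary of the component of $Z$ containing $F$. If $k$ is odd, the non-invariant part of the linearized operator is complex linear. Then $Z$ is orientable by (Y1), and the same evaluation holds over $\Z$.
\end{proof}

\subsection{Proving Theorem \ref{thm:diag}}

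\begin{proof}
We claim that $G^+(i)$ has no subgroup $E\cong(\Z/2\Z)^3$. Suppose it does, and let $\tilde E\le\tilde G(i)$ be the preimage. The kernel of $\det V_i$ on $\tilde E$ is an extension of $E$ by $\Z/3\Z$, so its Sylow $2$-subgroup is a copy of $E$. Write the character of $V_i$ on this copy as $\chi=\sum n_\alpha\alpha$. By Proposition \ref{prop:tree}(1), $\chi(h)=\pm1$ for all seven $h\ne1$. Therefore
\[\sum n_\alpha^2=\frac{9+7}{8}=2,\qquad \sum n_\alpha=3,\]
which is impossible mod $2$.

So if $H\le G_n$ is realizable, the kernel of each diagonal entry $\chi_i$ has rank at most $2$. It follows that $H$ has rank at most $3$, and that every $\chi_i$ is nontrivial in rank $3$. Construction \ref{con:chain} gives the converse.

By inclusion--exclusion over subspaces, $7^n-7\cdot3^n+14$ of the $n$-tuples of nonzero vectors span $\F_2^3$. Dividing by $|GL_3(\F_2)|=168$ gives the count.
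\end{proof}

There are $(1+o(1))8^n/168$ subgroups of rank $3$ in $G_n$, and those of rank at most $2$ are realizable by \cite[Theorem 2.1]{pes}. Part 4 of Theorem \ref{thm:main} follows.

\section{Realization of cyclic subgroups}\label{sec:cyclic}

A $d$-cycle of $\phi\in O_n$ is \emph{positive} or \emph{negative} according as $\phi^d$ fixes or reverses the basis vectors in it. The signed cycle type determines the conjugacy class. Throughout this section $m$ is the order of $\phi$, $c_d$ is its number of $d$-cycles of either sign, and $r$ is the number of distinct cycle lengths. Put $c_{\max}=\max_dc_d$ and
\[\Delta=\{d>1:c_d>0\}\ \cup\ \{2d:\phi\text{ has a negative $d$-cycle}\}.\]
Parts 1 and 2 of Theorem \ref{thm:main} will follow from two propositions.

\begin{prop}\label{prop:suff}{\bf (Sufficient conditions)}
There is an absolute constant $C_0$ such that $\phi\in S_n$ is realizable if it has exactly two nontrivial cycles, or if $c_1\ge C_0\,r\log m$.
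\end{prop}

\begin{prop}\label{prop:nec}{\bf (Necessary conditions)}
Let $\phi\in O_n$ be realizable, with $n\ge2$.
\begin{enumerate}
\item If $a,b\in\Delta$ are distinct, then $m\le2^{c_{\max}+2}\lcm(a,b)$.
\item Suppose $m\ge n^{10}$, and put $L=\frac12\log_2m$. Then
\[1+\sum_dc_d\ \ge\ (r-2)L/2.\]
Moreover $c_d\ge L$ whenever $d>1$ and $\phi$ has a negative $d$-cycle.
\end{enumerate}
\end{prop}

\subsection{Proving Proposition \ref{prop:suff}}

\begin{proof}
Use Construction \ref{con:linear} with $A=\Z/m\Z$. If the nontrivial cycles have lengths $a$ and $b$, start with weights of orders $a$ and $b$. Add the two cycles by (b) and the fixed points by (a).

For the second condition, note that operation (a) applies either of the matrices
\[\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad\begin{pmatrix}1&1\\0&1\end{pmatrix}\]
to the pair of weights. By Selberg's theorem, the Cayley graphs of the groups $SL_2(\Z/m\Z)$ for these generators form an expander family; see \cite[Chapter 4]{lub}, or \cite{bv} for a more general statement. Since $|sY\setminus Y|=|s^{-1}Y\setminus Y|$ for any subset $Y$, the positive words of length $O(\log m)$ cover more than half of the group. Products of two such words cover all of it.

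Start with weights $(0,1)$, so that there is a whole sphere of fixed points with these weights. For each cycle length $d>1$, begin at a new point of this sphere and reach the weights $(m/d,1)$ by $O(\log m)$ operations (a). Then add all the $d$-cycles by (b). This uses at most $C_0r\log m$ invariant classes, and any remaining ones can be added by (a).
\end{proof}

\subsection{Proving Proposition \ref{prop:nec}}

We may assume $m>2$. Let a cyclic group $G$ realize $\langle\phi\rangle$, and fix $x_0\in X^G$. Introduce an extra index $0$ with $G(0)=G$ and $P_0=T_{x_0}X$. In this subsection we consider only indices with $|G(i)|>2$. The \emph{level} of $i$ is $[G:G(i)]$, which for $i\neq 0$ is the length of its cycle. We call $i$ positive or negative according to the sign of this cycle, and count $0$ as positive.

Let $i\ne0$ and $K=G(i)$. Follow the path in $\Gamma_K$ from $i$ to the region of $x_0$. Let $R$ be the first region on it, and $j$ the next index, with $j=0$ if $R$ contains $x_0$. We call $j$ the \emph{parent} of $i$. Let $C\subset P_j^K$ be the end at $j$ belonging to $R$, with $C=P_0^K$ if $j=0$.

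\begin{lem}\label{lem:parent}
The pointwise stabilizer $K'$ of $C$ in $G(j)$ equals $K$.
\end{lem}

\begin{proof}
The set $C$ is also a component of $P_j^{K'}$. Let $R'$ be its region in $\Gamma_{K'}$, or the region of $x_0$ if $j=0$. It is enough to show that $R'$ has an end at $i$, since then $K'\le G(i)=K$.

Suppose $R$ is thin. The two points of $R'$ have the same tangent representation, so both are isolated for $K$. They lie in one component of $(\cB^*)^{K'}\subset(\cB^*)^K$. So they are the two points of $R$.

Suppose $R$ is thick, with surface $F$, and let $F'$ be the surface of $R'$. Then $F'$ is a component of $X^K$. If $j=0$, both surfaces contain $x_0$, so $F'=F$. Otherwise $F'\cdot e_j$ is odd, so the region of $F'$ in $\Gamma_K$ has an end at $j$. As $P_j^K$ has only one two-dimensional component, again $F'=F$. Hence $F'\cdot e_i$ is odd, and $R'$ has an end at $i$.
\end{proof}

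The indices of a given level, each joined to its parent when that has the same level, form a forest. Call its components \emph{clusters}. Level $1$ has a single cluster, which contains $0$. Every other cluster has a unique \emph{top}, whose parent has smaller level. An element of $G$ that preserves such a cluster fixes its top, and so fixes the whole cluster. Thus distinct members of a cluster belong to distinct cycles of $\phi$.

A \emph{triple} in $\hat K$ is an unordered list $\{x,y,x+y\}$, with entries taken up to sign, where $x,y$ generate $\hat K$. We call the triples $\{x,y,x+y\}$ and $\{x,y,x\pm y\}$ \emph{adjacent}. Each index $i$ has a triple of \emph{labels}, which are characters of $G(i)$:
\begin{itemize}
\item If $i\ne0$ is positive, take the three differences of the characters of $V_i$.
\item If $i=0$, take $x,y,x+y$, where $(x,y)$ are the weights at $x_0$.
\item If $i$ is negative, take $x,y,x+y$, where $(x,y)$ are the weights at the fixed point of $P_i$. Here $x+y$ has order $2$, since it is the rotation character on $\Lambda^2_+$ and a generator reverses the K\"ahler form.
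\end{itemize}
By Proposition \ref{prop:tree}(2), neighbors in a cluster have adjacent triples.

\begin{lem}\label{lem:top}
Let $i$ be the top of a cluster of level $a$, and let its parent $j$ have level $d$. Then $j$ has a label of order $a/d$. The triple of $i$ is at most two adjacency steps from a triple containing $0$.
\end{lem}

\begin{proof}
Keep the notation of Lemma \ref{lem:parent}. If $j$ is positive, $G(j)$ fixes every isolated point of $P_j^K$. So $C$ is a coordinate line and $K$ is the kernel of a label of $j$. The tangent weights of $K$ along $C$ include $0$, which is thus a label of $i$.

Let $j$ be negative. A subgroup of order greater than $2$ that reverses $e_j$ fixes only one point of $P_j$, and all of $G(j)$ fixes that point. So $K\le G^+(j)$. By \eqref{eq:anti}, the proper isotropy subgroups of $G^+(j)$ on $P_j$ have order at most $2$. Hence $K=G^+(j)$, so $a/d=2$, and $C$ is the eigenline of $\zeta$ or $\bar\zeta$. Its weights are $u$ and $2u$ up to sign, for a generator $u$ of $\hat K$. So the triple of $i$ is adjacent to $\{u,u,2u\}$, which is adjacent to $\{u,u,0\}$.
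\end{proof}

The key point is that distinct labels of small order are far apart.

\begin{lem}\label{lem:far}
Suppose $x$ and $x'\ne\pm x$ belong to triples in $\hat K$ that are joined by $\ell$ adjacency steps. Then $|K|\le2^\ell\lcm(\ord x,\ord x')$.
\end{lem}

\begin{proof}
Write the first triple as $\{x,y,x+y\}$, the image of $\{(1,0),(0,1),(1,1)\}$ under $(u,v)\mapsto ux+vy$. Inductively, each later triple is the image of $\{v_1,v_2,v_1\pm v_2\}$, where $v_1,v_2$ are two vectors of the previous lift and form a basis of $\Z^2$. The largest coordinate at most doubles at each step. So $x'=ux+vy$ with $\gcd(u,v)=1$ and $|v|\le2^\ell$. Since $x'\ne\pm x$, we have $v\ne0$. The quotient of the cyclic group $\hat K$ by $\langle x,x'\rangle$ is generated by $y$ and killed by $v$, and the inequality follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nec}]
Each $a\in\Delta$ with $m/a>2$ has a \emph{mark}: a label of order $a/d>1$ at an index of some level $d$. For a cycle length this is Lemma \ref{lem:top}. For $a=2d$ coming from a negative $d$-cycle, use the label of order $2$ at an index of that cycle.

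(1) We may assume that $m/a$ and $m/b$ exceed $2$. If the mark of $a$ has level $d>1$, it is at most $c_d+1$ steps from a triple containing $0$. Lemma \ref{lem:far} then gives $m/d\le2^{c_d+1}a/d$, which suffices. The same holds for $b$. If both marks have level $1$, they are at most $c_1$ steps apart and have orders $a\ne b$. Lemma \ref{lem:far} gives $m\le2^{c_1}\lcm(a,b)$.

(2) Every stabilizer has order at least $m/n>2$, and $\log_2(m/n^3)-2\ge L$. Lemmas \ref{lem:top} and \ref{lem:far} give two facts about labels of order at most $n$ in one cluster. If two of them have different orders, their distance is at least $L$. If the level is not $1$, each nonzero one has distance at least $L$ from the top. Applying the second fact to a negative index gives $c_d\ge L$.

Now choose a mark for each cycle length greater than $1$. After translating by $G$, we may assume that marked clusters in the same $G$-orbit coincide. Marks in one cluster have different orders, so the open balls of radius $L/2$ about them are disjoint. Each ball has at least $L/2$ vertices, except possibly when its center is the only mark of level $1$. There are at least $r-1$ marks, and the nonzero vertices in all these balls belong to distinct cycles. The inequality follows.
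\end{proof}

\subsection{Proving part 1 of Theorem \ref{thm:main}}

\begin{proof}
Choose $\phi$ uniformly from $S_n$ or $O_n$. Its underlying permutation has type $(c_d)$ with probability $\prod_d1/(d^{c_d}c_d!)$, and in $O_n$ the signs of the cycles are independent and uniform. Since $\Pr(c_d\ge j)\le1/(d^jj!)$, we may discard an event of probability $O(n^{-2})$ and assume $c_{\max}\le3\log n/\log\log n$. Then $2^{c_{\max}+2}\le D$ for some $D=n^{o(1)}$. We will use the fact that an integer of size $n^{O(1)}$ has $n^{o(1)}$ divisors.

\emph{At least three distinct lengths greater than $1$.} Let $\phi$ be realizable, and let $a>b>c>1$ be its three largest lengths. By Proposition \ref{prop:nec}(1), $m$ divides $vbc$ for some $v\le D$. So $\phi$ has $n^{o(1)}$ cycles, and $a\ge n^{1-o(1)}$. From $a\le Db^2$ we get $b\ge n^{1/2-o(1)}$.

Put $s=n-a-b-c$. As $a$ divides $vbc$, it divides $vc(a+b)=vc(n-s-c)$. So for given $c$ and $s$ there are only $n^{o(1)}$ choices of $(v,a,b)$. A random permutation of $s$ letters has all cycle lengths dividing $vbc$ with probability at most $n^{o(1)}/(s+1)$, because the length of the cycle through a given letter is uniform. The total probability of this case is at most
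\[n^{-3/2+o(1)}\sum_{c,s\le n}\frac1{c(s+1)}=n^{-3/2+o(1)}.\]

In the remaining cases write $f=c_1$ and $N=n-f\sim n$.

\emph{Type $1^fa^j$.} Here $aj=N$, so the probability is at most $1/(f!\,(j-1)!\,N)$. The sum over $f$ and $j$ is $O(1/n)$.

\emph{Type $1^fa^jb^k$ with $j\ge1$ and $k\ge2$.} Fix $f,j,k$. Then $ja+kb=N$, so each of $a,b$ determines the other, and
\[\sum_{a,b}\frac1{a^jb^k}\le\sum_{a,b}\frac1{ab^2}=\frac1N\sum_{a,b}\Big(\frac j{b^2}+\frac k{ab}\Big)=O\Big(\frac{j+k}N\Big).\]
Dividing by $f!\,j!\,k!$ and summing gives $O(1/n)$.

\emph{Type $1^fab$, with $a>b>1$ and some negative cycle.} If $\phi$ is realizable, apply Proposition \ref{prop:nec}(1) to one of the pairs $\{a,2a\}$, $\{b,2b\}$, $\{2,a\}$. It gives $m\le2^{f+4}a$, so $b/\gcd(a,b)\le2^{f+4}$. As $\gcd(a,b)$ divides $N$, the probability is at most
\[\sum_f\frac1{f!}\cdot\frac2N\sum_{u\mid N}\frac1u\sum_{v\le2^{f+4}}\frac1v=O\Big(\frac{\log\log n}n\Big).\]

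\emph{Type $1^fab$, with $a>b>1$ and all cycles positive.} These elements are realizable by Proposition \ref{prop:suff}. For fixed $f$, the underlying permutation has such a type with probability
\[\frac1{f!}\sum_{\substack{a+b=N\\a>b>1}}\frac1{ab}=\frac{\log N+O(1)}{f!\,N}.\]
The sum over $f$ is $(e\log n+O(1))/n$. In $O_n$ each term has the extra factor $2^{-f-2}$, and the sum is $(\sqrt e\log n+O(1))/(4n)$. This proves the first claim.

The terms with $a,b$ odd and $f\le1$ already contribute $\Theta(\log n/n)$. So realizable elements of odd order make up a proportion $\Theta(\log n/n)$ of either group. All elements of odd order make up a proportion $\Theta(n^{-1/2})$ of $S_n$ and $\Theta(n^{-1/4})$ of $O_n$; these are the coefficients of $x^n$ in $\big(\frac{1+x}{1-x}\big)^{1/2}$ and $\big(\frac{1+x}{1-x}\big)^{1/4}$ \cite[Sections 3.2 and 4.2]{pes}. The second claim follows.
\end{proof}

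\subsection{Proving part 2 of Theorem \ref{thm:main}}

We treat both statements at once. Let $\cA$ be the set of all positive integers or of the odd ones, and accordingly let $\kappa=\pi^2/6$ or $\pi^2/12$. Put
\[t=\sqrt{\kappa/n},\qquad\eta=\frac{\log\log n}{\log n},\qquad w(x)=-\log(1-e^{-x}),\qquad W(u)=\sum_{d\in\cA}w(ud).\]
The number of partitions of $n$ with parts in $\cA$ is $\exp(2\sqrt{\kappa n}+O(\log n))$. So we must show that the number of realizable classes is
\begin{equation}\label{eq:goal}
\exp\big(2\sqrt{\kappa n}\,(1-\eta+o(\eta))\big).
\end{equation}

Comparison with an integral gives $W(u)=\kappa/u+O(1+|\log u|)$ for $u\le2$. Also $W(u)=O(e^{-u})$ for $u\ge1/2$. Following Fristedt \cite{fr}, let $\Pr_u$ be the law under which the $c_d$, $d\in\cA$, are independent with $\Pr_u(c_d\ge j)=e^{-udj}$. Each partition of $N$ has probability $e^{-uN-W(u)}$. In particular, a set $\mathcal S$ of partitions of $n$ satisfies
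\begin{equation}\label{eq:boltz}
|\mathcal S|=e^{2\sqrt{\kappa n}+O(\log n)}\,{\Pr}_t(\mathcal S).
\end{equation}

\begin{lem}\label{lem:sieve}
Let $u\sim t$ and $y=\sqrt n\,(\log n)^{-1+o(1)}$. Let $\mathcal P$ be a set of primes greater than $y$. Suppose that the primes of $(y,\sqrt n]$ missing from $\mathcal P$ have reciprocal sum $o(\eta)$. Then the sum of $w(ud)$, over the $d\in\cA$ with a prime factor in $\mathcal P$, is $(2+o(1))\eta\kappa/u$.
\end{lem}

\begin{proof}
Integers with two such factors exceed $y^2$ and contribute $o(1)$, even with multiplicity. So up to $o(1)$ the sum is $\sum_{p\in\mathcal P}W(up)$. By the estimates for $W$ and Chebyshev's bound on dyadic intervals, this equals
\[\frac\kappa u\sum_{p\in\mathcal P,\ p\le\sqrt n}\frac1p+O\Big(\frac{\sqrt n}{\log n}\Big).\]
By Mertens' theorem, $\sum_{y<p\le\sqrt n}1/p=\log\log\sqrt n-\log\log y+O(1/\log n)=(2+o(1))\eta$.
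\end{proof}

\begin{proof}[Proof of the upper bound in \eqref{eq:goal}]
It is enough to count classes in $O_n$ with cycle lengths in $\cA$.

First suppose $\log m\le(\log n)^5$. For any $u>0$, the number of signed cycle types with lengths dividing $m$ is at most $\exp(un+2\sum_{d\mid m}w(ud))$. We have $w(x)=O(x^{-0.9})$. Since $m$ has $O((\log n)^5)$ prime factors,
\[\sum_{d\mid m}d^{-0.9}\le\prod_{p\mid m}(1-p^{-0.9})^{-1}=e^{O(\sqrt{\log n})}.\]
Taking $u=n^{-0.52}$ and summing over $m$ gives $\exp(O(n^{0.48}))$ classes, which is negligible.

Now suppose $\log m>(\log n)^5$, so that Proposition \ref{prop:nec}(2) applies. A length $d>1$ can carry a negative cycle only if $c_d\ge\frac12(\log n)^5$. A partition of $n$ has $O(\sqrt n\,(\log n)^{-5/2})$ such lengths, and each offers at most $n+1$ choices of signs. So each partition underlies $e^{o(\eta\sqrt n)}$ of the classes being counted. By \eqref{eq:boltz}, it remains to show that the underlying partitions have $\Pr_t$-probability at most $\exp(-(2+o(1))\eta\sqrt{\kappa n})$.

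The number $r$ of distinct parts is a sum of independent indicators with mean $\Theta(\sqrt n)$. By Chernoff's bound there is $\epsilon>0$ with $\Pr_t(r\le\epsilon\sqrt n)\le e^{-\epsilon\sqrt n}$. For the total number of parts $c=\sum c_d$, monotonicity of $w$ gives
\[\log\mathbb E\,e^{tc/2}=\sum_{d\in\cA}\big(w(t(d-\tfrac12))-w(td)\big)\le w(t/2)=O(\log n).\]
So $\Pr_t(c\ge6\eta n)\le n^{O(1)}e^{-3\eta\sqrt{\kappa n}}$. Both events can be discarded.

For the remaining partitions, Proposition \ref{prop:nec}(2) gives $\log m=O(\eta\sqrt n)$. Put $y=\eta\sqrt n$, and let $S$ be the set of primes in $(y,\sqrt n]$ that divide some part. Then $|S|=O(y/\log n)$, so
\[\sum_{p\in S}\frac1p=O(1/\log n)=o(\eta).\]
There are at most $2^{\pi(\sqrt n)}=e^{o(\eta\sqrt n)}$ possible sets $S$. For each, the probability that no other prime of $(y,\sqrt n]$ divides a part is $\exp(-(2+o(1))\eta\kappa/t)$, by Lemma \ref{lem:sieve}. As $\kappa/t=\sqrt{\kappa n}$, this is the required bound.
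\end{proof}

\begin{proof}[Proof of the lower bound in \eqref{eq:goal}]
Put $y=\sqrt n/\log n$, and let $\cA_y$ consist of the elements of $\cA$ with no prime factor above $y$. A partition of at most $n$ with parts in $\cA_y$ has $r\le\sqrt{2n}$ and $\log m\le\pi(y)\log n=O(y)$. Let $N=n-\lceil Cn/\log n\rceil$ with $C$ a large constant. By Proposition \ref{prop:suff}, adding $n-N$ parts equal to $1$ to such a partition of $N$ gives a realizable class in $S_n$. So it suffices to bound from below the number $\pp_y(N)$ of partitions of $N$ with parts in $\cA_y$.

Restrict $\Pr_u$ to the parts in $\cA_y$, and let $W_y(u)$ be the corresponding sum. For each fixed $B$, only $o(\sqrt n)$ integers below $B\sqrt n$ have a prime factor above $y$. Hence, uniformly for $t/2\le u\le2t$, the size $\sum dc_d$ has mean $(1+o(1))\kappa/u^2$ and variance $O(n^{3/2})$. Choose $u\sim t$ so that the mean is $N-n^{4/5}$. By Chebyshev's inequality, the size lies in $[N-2n^{4/5},N]$ with probability at least $1/2$. The function $\pp_y$ is nondecreasing because $1\in\cA_y$, and so
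\[\tfrac12\le n\,\pp_y(N)\exp\big(-u(N-2n^{4/5})-W_y(u)\big).\]
Lemma \ref{lem:sieve} gives $W_y(u)=(1-2\eta+o(\eta))\kappa/u$. Therefore
\[\log\pp_y(N)\ge uN+W_y(u)-O(n^{3/10})\ge2\sqrt{\kappa N(1-2\eta+o(\eta))}-O(n^{3/10}).\]
Since $N=n(1-o(\eta))$, this is \eqref{eq:goal}.
\end{proof}

\section{General subgroups}\label{sec:general}

In this section \emph{bounded} means bounded by an absolute constant. The rank of an abelian group $A$ is its minimal number of generators, and $A^s$ is its subgroup of $s$th powers. The upper bounds in part 3 of Theorem \ref{thm:main} rest on the following two statements.

\begin{prop}\label{prop:jordan}
A finite subgroup of $\diff^+(M_n)$ has a normal abelian subgroup of bounded index and bounded rank.
\end{prop}

\begin{prop}\label{prop:stab}
Let $A\le\diff^+(M_n)$ be finite abelian, and let $i$ be an index. Then $[A:A(i)]\le2$ or $A(i)^{12}$ is cyclic.
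\end{prop}

\subsection{Proving Proposition \ref{prop:jordan}}

Call a finite subgroup of $\diff^+(X)$ \emph{anchored} if it fixes a point of $X$ or one of the vectors $e_i$.

\begin{lem}\label{lem:anchor}
Let $A$ be a normal abelian subgroup of an anchored group $B$. Then $A$ has rank at most $81$, and $B/C_B(A)$ embeds in $S_{81}$.
\end{lem}

\begin{proof}
Let $\chi$ be the character of $T_xX\otimes\C$ or of $V_i\otimes\overline{V_i}$. It is a virtual character of $B$ of degree at most $9$. By Proposition \ref{prop:tree}(1), it is genuine and faithful on each cyclic subgroup. So $|\chi|\le9$, and $\chi(b)=\chi(1)$ only for $b=1$. Writing $\chi|_A=\sum n_\alpha\alpha$, we get $\sum n_\alpha^2\le81$. The characters with $n_\alpha\ne0$ have trivial common kernel, so they generate $\hat A$. They are permuted by $B$, and the lemma follows.
\end{proof}

We use the following theorem of Mundet i Riera and Turull \cite{mt}. Let $\mathcal C$ be a set of finite groups closed under taking subgroups. Suppose that each member of the form $P\rtimes Q$, with $P$ a $p$-group and $Q$ a $q$-group for primes $p\ne q$, has an abelian subgroup of bounded index and rank. Then the same is true of every member of $\mathcal C$.

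\begin{proof}[Proof of Proposition \ref{prop:jordan}]
By this theorem, and by passing to normal cores, it suffices to treat groups $P\rtimes Q$ acting on some $X=M_n$.

First consider a $p$-group $P$. We apply the usual divisibility argument to the identity $\chi(X)-n=2$. If all orbits on $X$ and on the indices had size greater than $2$, the smallest of these sizes would divide both $\chi(X)$ and $n$. So some orbit has size at most $2$. Thus $P$ has an anchored subgroup of index at most $4$, and $P$ is anchored if $p$ is odd. A maximal normal abelian subgroup of a $p$-group is its own centralizer. By Lemma \ref{lem:anchor}, $P$ therefore has an abelian subgroup of bounded index and rank, and $P$ is abelian if $p>81$.

The same applies to $C_Q(P)$, so it remains to bound $[Q:C_Q(P)]$. If $p\le81$, the Frattini quotient of $P$ has bounded order, and $Q/C_Q(P)$ acts faithfully on it.

Let $p>81$ and $P\neq 1$. Let $E$ be the $p$-torsion subgroup of $P$, and $I^E$ the set of indices it fixes. We claim that
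\begin{equation}\label{eq:euler}
\chi(X^E)=2+|I^E|.
\end{equation}
Choose $N\le E$ of order $p$. The vertices of $\Gamma_N$ fixed by $E$ span a nonempty subtree, whose index vertices are those of $I^E$. As $p>3$, the group $E$ fixes every end at such an index, and both points of each invariant thin region. So the count \eqref{eq:count} applies to this subtree, with equality and with all $s_i=3$. It shows that the $E$-invariant components of $X^N$ have total Euler characteristic $2+|I^E|$. On each invariant sphere the fixed set of $E$ has Euler characteristic $2$, which proves \eqref{eq:euler}.

By \eqref{eq:euler}, the $q$-group $Q$ has an orbit of size at most $2$ on $X^E$ or on $I^E$. So $EQ_0$ is anchored for some $Q_0\le Q$ of index at most $4$. Lemma \ref{lem:anchor} now bounds $[Q:C_Q(E)]$. Finally $C_Q(E)=C_Q(P)$, since $Q$ acts coprimely on the abelian group $P$.
\end{proof}

\subsection{Proving Proposition \ref{prop:stab}}

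\begin{lem}\label{lem:noneg}
Let $A\le\diff^+(X)$ be finite abelian. Suppose $A^+(j)$ contains $B\cong(\Z/q\Z)^2$, where $q\ge4$ is a power of a prime $p$. Then $A(j)=A^+(j)$.
\end{lem}

\begin{proof}
Suppose $\tilde a\in\tilde A(j)$ is antilinear. Conjugation by $\tilde a$ inverts $U(1)$, so each $b\in B$ has exactly two lifts $\pm\tilde b$ that commute with $\tilde a$. The eigenvalues of these lifts on $V_j$ are invariant under complex conjugation, so exactly one lift has determinant $1$. These lifts form a copy of $B$. On it the character of $V_j$ is
\[\chi(b)=1+\zeta_b+\bar\zeta_b,\]
where $\zeta_b$ has the same order as $b$ by Proposition \ref{prop:tree}(1). The sum of $\chi-1$ over the generators of a cyclic subgroup is $2$ for the trivial subgroup, $-2$ for each of the $p+1$ subgroups of order $p$, and $0$ otherwise. So the multiplicity of the trivial character in $\chi-1$ is $-2p/q^2$. This is not an integer.
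\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:stab}]
Suppose $A(i)^{12}$ is not cyclic. Then $A(i)^2$ contains $B\cong(\Z/q\Z)^2$, where $q$ is $4$, $9$ or a prime at least $5$. Let $N\le B$ be cyclic of order $q$. The group $A$ preserves the bipartition of the tree $\Gamma_N$, so it fixes a vertex $v_0$. Let $v_0,v_1,\dots,v_s=i$ be the path to $i$, which $A(i)$ fixes pointwise. We show that the stabilizer $S$ of $v_l$ in $A$ fixes $v_{l+1}$, unless $l=0$ and $v_0$ is a thin region. In that case a subgroup of index at most $2$ fixes $v_1$, so the proposition follows.

If $v_l$ is a thin region and $l>0$, then $S$ fixes $v_{l-1}$ and hence the other neighbor $v_{l+1}$.

Suppose $v_l$ is an index $j$. Then $B\le A(j)^2\le A^+(j)$, so $S=A^+(j)$ by Lemma \ref{lem:noneg}. Let $\tilde h$ lift a generator of $N$. Conjugation by a lift of an element of $S$ multiplies $\tilde h$ by a scalar, which must permute its three eigenvalues. If the scalar were not $1$, then $N$ would act on $P_j$ with order $3$, whereas it acts effectively and $q\ge4$. So $S$ fixes every end at $j$.

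Suppose $v_l$ is a thick region with sphere $F$, and put $j=v_{l+1}$. Since $S$ commutes with $N$, it preserves the normal orientation and hence the orientation of $F$. The pointwise stabilizer of $F$ is cyclic, so some $b\in B$ rotates $F$ with order $q$. The abelian group $S$ thus acts on $F$ as a cyclic group of rotations, and fixes its two poles. By Proposition \ref{prop:tree}(3), $F\cdot e_j$ is prime to $q$. So $b$ has different weights at the two poles on the line bundle dual to $e_j$. By Proposition \ref{prop:tree}(4), $j$ lies on the path between the regions of the poles in $\Gamma_{\langle b\rangle}$. The group $S$ fixes this path, and therefore fixes $j$.
\end{proof}

\subsection{Proving part 3 of Theorem \ref{thm:main}}

Put $\Lambda=\log\log n$, and assume $n$ is large.

\begin{lem}\label{lem:cyc}
For $x\le n$, a finite abelian group $A$ has $O(x\Lambda)$ cyclic subgroups of index at most $x$.
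\end{lem}

\begin{proof}
Write $A=A'\times A''$, where $A''$ is the product of the cyclic Sylow subgroups. Let $\rho$ be the product of the primes dividing $|A'|$. It divides the index of every cyclic subgroup, so we may assume $\rho\le x$. A cyclic subgroup $B'\le A'$ is the first factor of at most $x|B'|/|A'|$ of the subgroups being counted. With $\varphi$ denoting Euler's function, we have $|B'|\le\varphi(|B'|)\rho/\varphi(\rho)$ and $\sum_{B'}\varphi(|B'|)=|A'|$. The total is thus at most $x\rho/\varphi(\rho)=O(x\Lambda)$.
\end{proof}

\begin{proof}[Proof of the upper bounds]
Let $H\le O_n$ be realizable, let $A$ be as in Proposition \ref{prop:jordan}, and put $Q=H/A$.

We first show that there are $e^{O(\sqrt n)}$ possibilities for the abstract pair $(H,A)$. Each of the boundedly many invariant factors of $A$ is the order of an element of $O_n$. There are at most $2\pp(n)=e^{O(\sqrt n)}$ such orders, and each has $O(\sqrt n)$ prime factors. Next consider the action of $Q$ on a Sylow subgroup $A_p$. For the boundedly many $p$ dividing $|Q|$ there are $|A_p|^{O(1)}=n^{O(1)}$ actions. For the other $p$, note that $\operatorname{Aut}(A_p)$ has a normal $p$-subgroup with quotient $\prod_lGL_{r_l}(\F_p)$, where $\sum r_l$ is bounded. By the theorems of Schur--Zassenhaus and Maschke, there are boundedly many actions up to conjugacy. Finally $H^2(Q;A)$ has bounded rank and exponent, and so bounded order.

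Now fix $(H,A)$. An embedding $H\to O_n$ is determined up to conjugacy by the multiset of \emph{types} of its orbits on the indices. The type of an orbit is the conjugacy class of the pair $(K,\epsilon)$, where $K=H(i)$ and $\epsilon$ is the character of $K$ on $e_i$. Its size is $[H:K]$.

We claim that, for $x\le n$, only $O(x\Lambda)$ types of size at most $x$ can occur. By Proposition \ref{prop:stab}, $D=K\cap A$ has index at most $2$ in $A$, or else $D^{12}$ is cyclic of index $O(x)$. Since $A$ has bounded rank, $D^{12}$ leaves boundedly many choices for $D$. So there are $O(x\Lambda)$ choices of $D$, by Lemma \ref{lem:cyc} with $n$ replaced by a bounded multiple. Given $D$ and the image $Q_0$ of $K$ in $Q$, there are at most $|H^1(Q_0;A/D)|$ choices of $K$ up to conjugacy. This number is bounded, as are the numbers of choices of $Q_0$ and $\epsilon$. The claim follows.

Hence the $j$th smallest type has size at least $j/(C\Lambda)$ for a constant $C$. For any $u>0$, the logarithm of the number of multisets of total size $n$ is at most
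\[un+\sum_{j\ge1}w\Big(\frac{uj}{C\Lambda}\Big)\le un+\frac{\pi^2C\Lambda}{6u}.\]
Taking $u=\sqrt{\Lambda/n}$ gives $\exp(O(\sqrt{n\Lambda}))$ conjugacy classes. Each contains at most $|O_n|=2^nn!$ subgroups.
\end{proof}

\begin{proof}[Proof of the lower bounds]
A positive $n$-cycle is realizable by Construction \ref{con:linear}(b). There are $2^{n-1}(n-1)!$ of them, so they generate at least $2^nn!/(2n^2)$ realizable subgroups.

For conjugacy classes, let $A=(\Z/m\Z)^2$ act on $S^4$ with weights $(\alpha,\beta)$ forming a basis of $\hat A$. Operation (a) of Construction \ref{con:linear} forms mediants, as in the Stern--Brocot tree. So after at most $m^2$ operations, every character $u\alpha+v\beta$ with $1\le u,v\le m$ and $\gcd(u,v)=1$ is a weight at some fixed point.

The group $\hat A$ has $\psi(m)=m\prod_{p\mid m}(1+1/p)$ cyclic subgroups of order $m$. Each is generated by one of these characters: multiply a generator by a unit so that $u$ divides $m$. Their kernels are $\psi(m)$ distinct subgroups of index $m$ in $A$. For each kernel, use (b) to attach either one or two orbits. This uses at most $3m\psi(m)$ copies of $\cp^2$ in all. If $3m\psi(m)\le n$, further operations (a) bring the total to $n$.

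We obtain $2^{\psi(m)}$ pairwise non-isomorphic faithful actions of $A$ on the indices. Two of them can give conjugate subgroups of $O_n$ only if they differ by an automorphism of $A$. So there are at least $2^{\psi(m)}/m^4$ conjugacy classes of realizable subgroups.

Let $m_0$ be the largest product of the first several primes with $m_0\le n^{1/4}$. Take $m=2^jm_0$ with $j$ maximal subject to $3m\psi(m)\le n$. Then $m\psi(m)=\Theta(n)$, and $\psi(m)/m=\Theta(\Lambda)$ by Mertens' theorem. Hence $\psi(m)=\Theta(\sqrt{n\Lambda})$, as required.
\end{proof}

\end{document}
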